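\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Shac}{\Sha_{\mathrm{cyc}}}
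\numberwithin{equation}{section}

\begin{document}
\title[A local-global principle for isomorphisms]{A local-global principle for isomorphisms of geometrically simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Faltings' theorem, abelian varieties over a number field $K$ that are isogenous over every completion are isogenous over $K$. We show that the corresponding statement for isomorphisms holds for all geometrically simple abelian varieties of dimension $g$ if and only if $2g$ is squarefree. In these dimensions every type of twist, quadratic or otherwise, is detected locally. In every other dimension there is a twist which is trivial over all completions and is not even a quadratic twist. The obstruction can be any finite abelian group, and its size is unbounded in each of the dimensions $8,12,16,\dots$. We also show that geometrically simple polarised abelian varieties are determined by their reductions exactly in dimension $2$ and in odd dimensions.
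\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Twists up to isogeny and up to isomorphism}
Throughout, $K$ is a number field with absolute Galois group $\Gamma_K$. The completion at a place $v$ is $K_v$, and the residue field at a finite place is $K(v)$. To an abelian variety $A$ over $K$ we attach the ring $R=\End(A_{\overline K})$ and the algebra $D=R\otimes\Q$. The group $\Gamma_K$ acts on them through a faithful action of a finite quotient $G=\Gal(L/K)$.

The isogeny class of $A$ can be recovered from local data by the theorem of Faltings \cite{Fal83}. Fit\'e \cite{Fit24} asked whether local data also recognise quadratic twists. He showed, among other things, that they do for abelian surfaces, and he found a counterexample of dimension $4$. Ambrosi, Coppola and Fit\'e \cite{ACF25} translated the version of the problem over completions into Galois cohomology. This gave geometrically simple counterexamples of dimension $p-1$ for all primes $p\equiv 13\pmod{24}$, and Mauri \cite{Mau26} later obtained one of dimension $4$. Coppola, La Porta and Longo \cite{CLL26} considered twists by $\mu_m$, proving that the obstruction is finite and giving criteria for it to vanish.

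These works regard abelian varieties up to isogeny, so that the trivial twist is recognised by Faltings' theorem. Here we work up to isomorphism. A \emph{twist} of $A$ is an abelian variety $B/K$ with $B_{\overline K}\simeq A_{\overline K}$, and twists are classified by $H^1(\Gamma_K,R^\times)$. In this setting even the trivial twist poses a problem.

\begin{question}\label{qu:main}
If $A$ and $B$ are isomorphic, or quadratic twists, over every completion of $K$, does the same hold over $K$?
\end{question}

For isomorphisms this is the local-to-global principle considered by Mazur \cite{Maz93}, applied to abelian varieties with their origin. Its failure is measured by the set
$$\Sha(A):=\{B/K : B_{K_v}\simeq A_{K_v}\text{ for all }v\}/\simeq,$$
which should not be confused with the group of locally trivial torsors under $A$. It is finite by the results of Borel and Serre \cite{BS64}. Nontrivial elements can be produced by tensoring an elliptic curve with two integral Galois representations that agree on all decomposition groups; we recall this idea from a MathOverflow answer of Poonen. Such examples are never geometrically simple.

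\subsection{Locally trivial twists}
The following notion lets us treat all kinds of twists together.

\begin{definition}
Let $H\subseteq U$ be $\Gamma_K$-stable subgroups of $D^\times$. A class in $H^1(\Gamma_K,U)$ is \emph{of type $H$} if it comes from $H^1(\Gamma_K,H)$. It is \emph{locally of type $H$} if the same is true over $K_v$ for a density one set of places $v$.
\end{definition}

The groups $U=R^\times$ and $U=D^\times$ correspond to twists up to isomorphism and up to isogeny. The groups $H=1$, $\{\pm1\}$ and $\mu_m$ correspond to trivial twists, quadratic twists and the twists of \cite{CLL26}. Our main result answers Question \ref{qu:main} for geometrically simple abelian varieties in every dimension.

\begin{theorem}\label{thm:main}
Let $g\geq1$.
\begin{enumerate}
\item Suppose that $2g$ is squarefree, and let $A/K$ be geometrically simple of dimension $g$. For all $H\subseteq U$ as above, every class in $H^1(\Gamma_K,U)$ which is locally of type $H$ is of type $H$. In particular both parts of Question \ref{qu:main} have a positive answer for $A$.
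\item Suppose that $2g$ is not squarefree. Then there are a number field $K$ and geometrically simple abelian varieties $A,B$ of dimension $g$ over $K$ which are isomorphic over every completion of $K$, but are neither isomorphic nor quadratic twists over $K$.
\end{enumerate}
\end{theorem}

Thus the principle holds exactly for $g=1,3,5,7,11,13,15,\dots$. In particular, Fit\'e's theorem on abelian surfaces becomes false when isogenies are replaced by isomorphisms, even for geometrically simple surfaces. The next result shows how large the failure can be. Note that $\Sha(A)$ is a group when $R$ is commutative.

\begin{theorem}\label{thm:size}\leavevmode
\begin{enumerate}
\item Every finite abelian group is isomorphic to $\Sha(A)$ for some geometrically simple abelian variety $A$ over a number field with $R$ commutative.
\item Let $g>4$ be a multiple of $4$. Then $\#\Sha(A)$ is unbounded as $A$ runs through the geometrically simple abelian varieties of dimension $g$ over number fields.
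\end{enumerate}
\end{theorem}

\subsection{A quaternionic counterexample}\label{sec:introexample}
The smallest case of Theorem \ref{thm:main} (2) already shows the mechanism. Let $D$ be the quaternion algebra over $\Q$ with $i^2=-1$, $j^2=3$ and $k=ij=-ji$. It is indefinite and ramified at $2$ and $3$. Let $\cO$ be a maximal order containing $i$ and $j$. For $p=2,3$ it has a unique two-sided prime ideal $\mathfrak p_p$ above $p$, and
\begin{equation}\label{eq:twosided}
a\cO=\cO a=\mathfrak p_p\qquad\text{for every $a\in\cO$ of reduced norm $\pm p$.}
\end{equation}
In particular $i$, $j$ and $k$ normalise $\cO$, and
\begin{equation}\label{eq:threegenerators}
\mathfrak p_2=(1+i)\cO=(1+j)\cO=(1+k)\cO .
\end{equation}
Suppose that $A$ has $R=\cO$ and that $G$ is the group of order $4$ consisting of the conjugations by $1,i,j,k$. Put $B=A/A[\mathfrak p_2]$. Each generator of $\mathfrak p_2$ induces an isomorphism $B\to A$ over its field of definition. By \eqref{eq:threegenerators}, each element of $G$ fixes some generator, while no generator is fixed by all of $G$. We will see in Section \ref{sec:even} that such an $A$ exists in every even dimension.

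\subsection{Polarised abelian varieties and their reductions}
In the presence of a polarisation, completions can be replaced by reductions, and the list of good dimensions changes.

\begin{theorem}\label{thm:polarised}\leavevmode
\begin{enumerate}
\item Let $(A,\lambda)$ and $(B,\lambda')$ be polarised abelian varieties over $K$, with $A$ geometrically simple of dimension $2$ or of odd dimension. If their reductions are isomorphic over $K(v)$ for a density one set of places $v$, then they are isomorphic over $K$.
\item In every even dimension $g\geq4$ there are geometrically simple polarised abelian varieties over $\Q$ whose reductions are isomorphic at all odd primes of good reduction, but which are not isomorphic over $\Q$, even without their polarisations.
\end{enumerate}
\end{theorem}

\subsection{Final remark}
The proof of Theorem \ref{thm:main} (1) is short: it combines the passage to cyclic subgroups used in \cite[\S2]{ACF25} with a corestriction argument. Most of our work goes into showing that this is sharp. The freedom that we exploit, and that is invisible up to isogeny, is the choice of the order $R$ inside $D$.

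Three things are left open. We do not control the ground field in Theorem \ref{thm:main} (2) and Theorem \ref{thm:size}. We do not determine all the dimensions in which $\#\Sha(A)$ is bounded. Finally, without polarisations our positive results concern completions only, because an isomorphism between reductions need not lift.

\section{Cohomological characterisation of locally trivial twists}
This section contains the proof of Theorem \ref{thm:main} (1) and the two descriptions of locally trivial twists that we use later.

\subsection{Statements}
Endomorphisms of an abelian variety do not change under an extension of algebraically closed fields. Hence
$$\Sha(A)=\ker\Big(H^1(\Gamma_K,R^\times)\to\prod_v H^1(\Gamma_{K_v},R^\times)\Big).$$
For a finite group $G$ and a $G$-module $M$, put
$$\Shac(G,M):=\ker\Big(H^1(G,M)\to\prod_{C\subseteq G\text{ cyclic}}H^1(C,M)\Big).$$
We say that a Galois extension $L/K$ is \emph{locally cyclic} if all its decomposition groups are cyclic. The first statement is standard.

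\begin{lemma}\label{lem:cyclic}
Let $L/K$ be a finite Galois extension with group $G$, and let $M$ be a $G$-module.
\begin{enumerate}
\item A class in $H^1(\Gamma_K,M)$ which vanishes at a density one set of places is inflated from $\Shac(G,M)$.
\item If $L/K$ is locally cyclic, every class inflated from $\Shac(G,M)$ vanishes at all places.
\item The group $\Shac(G,M)$ is killed by $|G|/\exp(G)$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:commutative}
If $R$ is commutative and $L/K$ is locally cyclic, then $\Sha(A)\simeq\Shac(G,R^\times)$.
\end{corollary}

When $R$ is not commutative we use ideals instead. Let $I=\alpha R$, with $\alpha\in D^\times$, be a principal right ideal which is stable under $G$. Then $\sigma\mapsto\alpha^{-1}\sigma(\alpha)$ is a cocycle with values in $R^\times$. We write $[I]\in H^1(\Gamma_K,R^\times)$ for its class. This is the analogue of the classical relation between ambiguous principal ideals and the cohomology of units.

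\begin{proposition}\label{prop:ideals}
Let $I$ and $I'$ be $G$-stable principal right ideals as above.
\begin{enumerate}
\item We have $[I]=[I']$ if and only if $I=\beta I'$ for some $\beta\in D^\times$ fixed by $G$.
\item The class $[I]$ is of type $\{\pm1\}$ if and only if $I$ has a generator $\alpha$ with $\sigma(\alpha)=\pm\alpha$ for all $\sigma\in G$.
\item If $L/K$ is locally cyclic and every $\sigma\in G$ fixes some generator of $I$, then $[I]\in\Sha(A)$.
\end{enumerate}
\end{proposition}

\subsection{Proofs}
\begin{proof}[Proof of Lemma \ref{lem:cyclic}]
We use repeatedly that inflation is injective on $H^1$. A class as in (1) is inflated from some $y\in H^1(G',M)$, where $G'=\Gal(L'/K)$ for a finite Galois extension $L'$ containing $L$. By Chebotarev's theorem, $y$ vanishes on every cyclic subgroup of $G'$. Its restriction to $\Gal(L'/L)$ is a homomorphism, and is therefore zero. So $y$ comes from $H^1(G,M)$. Every cyclic subgroup of $G$ is the image of a cyclic subgroup of $G'$, and (1) follows. Part (2) is clear.

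By corestriction, a class vanishing on $C$ is killed by $[G:C]$. The greatest common divisor of these indices, for $C$ cyclic, is $|G|/\exp(G)$. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideals}]
For $u\in R^\times$ we have
$$u^{-1}\cdot\alpha^{-1}\sigma(\alpha)\cdot\sigma(u)=(\alpha u)^{-1}\sigma(\alpha u).$$
So the cocycles representing $[I]$ are exactly those attached to the generators of $I$. This proves (2) and (3). For (1), note that $\alpha$ and $\alpha'$ give the same cocycle if and only if $\alpha\alpha'^{-1}$ is fixed by $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The first rational homology group of $A$ is a vector space over the division algebra $D$. Hence $\dim_\Q D$ divides $2g$ and is squarefree. The dimension of $D$ over its centre is a square, so $D$ is a field. Then $|G|$ divides $[D:\Q]$ and is squarefree, which forces $\exp(G)=|G|$.

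Let $x\in H^1(\Gamma_K,U)$ be locally of type $H$. Its image in $H^1(\Gamma_K,U/H)$ vanishes at a density one set of places, so it is zero by Lemma \ref{lem:cyclic}. By the long exact sequence, $x$ is of type $H$.
\end{proof}

\section{Geometrically simple counterexamples}
We first construct abelian varieties with a prescribed pair $(R,G)$. Three choices of this pair then prove Theorem \ref{thm:main} (2) and Theorem \ref{thm:size}.

\subsection{Preliminaries}
\subsubsection{Prescribing the Galois action on endomorphisms}
A \emph{datum of dimension $g$} consists of the following.
\begin{enumerate}[(i)]
\item A division algebra $D$ with a positive involution $*$, where $D$ is a totally real field or a totally indefinite quaternion algebra over such a field.
\item A left $D$-module $V$ with $\dim_\Q V=2g$, and a nondegenerate alternating form $\psi\colon V\times V\to\Q$ with $\psi(dx,y)=\psi(x,d^*y)$.
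\item A lattice $\Lambda\subseteq V$.
\item A finite subgroup $\Phi\subseteq\mathrm{Sp}(V,\psi)$ which preserves $\Lambda$ and normalises $D$.
\end{enumerate}
Its \emph{order} is $R=\{d\in D: d\Lambda\subseteq\Lambda\}$, and its \emph{group} $G$ is the image of $\Phi$ in $\Aut(R)$.

\begin{proposition}\label{prop:realisation}
For every datum of dimension $g$ there are a number field $K$ and a geometrically simple abelian variety $A/K$ of dimension $g$ such that $\End(A_{\overline K})=R$, the image of $\Gamma_K$ in $\Aut(R)$ is $G$, and $L/K$ is locally cyclic.
\end{proposition}

\begin{proof}
\emph{Step 1: a family.} We use Shimura's description of families of abelian varieties with endomorphisms \cite{Shi63}, \cite[Chap.~9]{BL04}. Scale $\psi$ so that it is integral on $\Lambda$. Let $\mathbf S$ be the algebraic group of $D$-linear isometries of $(V,\psi)$. It is a product of split symplectic groups over $\R$, and its commutant in $\End_\Q(V)$ is $D$. Let $X$ be the set of $D$-linear complex structures $J$ on $V\otimes\R$ for which $\psi(Jx,y)$ is symmetric and positive definite. This is a product of Siegel half-spaces, so it is connected.

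Let $\Delta\subseteq\mathbf S(\Q)$ consist of the elements that preserve $\Lambda$ and act trivially on $\Lambda/3\Lambda$. Then $Y=\Delta\backslash X$ is a connected component of the fine moduli scheme of polarised abelian varieties with an action of $R$ and a level $3$ structure. It is thus a smooth quasi-projective variety over $\overline\Q$. It carries a polarised abelian scheme $\mathcal A$ with an action of $R$, whose fibre at $J$ is $(V\otimes\R,J)/\Lambda$.

The group $\Phi$ acts on $\mathcal A\to Y$ by $f\cdot(J,x)=(fJf^{-1},fx)$. In modular terms, $f$ keeps the polarised abelian variety and changes the action of $R$ and the level structure. So this action is defined over $\overline\Q$. Let $W$ be the open subset of the regular representation of $\Phi$ on which $\Phi$ acts freely, and put $S=(Y\times W)/\Phi$. The pullback of $\mathcal A$ to $Y\times W$ descends, together with its polarisation, along the \'etale $\Phi$-cover $Y\times W\to S$. We obtain an abelian scheme $\mathcal B\to S$.

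Fix a number field over which all of this, including the action of $R$ on $\mathcal A$, is defined. Fix a prime $\ell$, and let $\Pi\subseteq\mathrm{GL}(\Lambda\otimes\Z_\ell)$ be the image of $\pi_1(S)$ acting on the Tate module of $\mathcal B$. The group $\Pi$ contains $\Delta$. It normalises $R$, and the action of $\pi_1(S)$ on $R$ is the composite $\pi_1(S)\to\Phi\to G$. This map is surjective because $Y\times W$ is connected.

\emph{Step 2: specialisation.} We follow Serre \cite[\S10.6]{Ser97}. Since $\Pi$ is a compact $\ell$-adic Lie group, it has an open normal subgroup $\Pi_0$ such that no proper closed subgroup of $\Pi$ surjects onto $\Pi/\Pi_0$. Let $S_0\to S$ be the connected cover attached to $\Pi_0$. Choose a generically finite dominant rational map from $S$ to an affine space, and apply Hilbert's irreducibility theorem to its composite with $S_0\to S$. This gives a closed point $s\in S$ with connected fibre in $S_0$. Let $K$ be its residue field and $A=\mathcal B_s$. The image of $\Gamma_K$ on the Tate module of $A$ is then all of $\Pi$.

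The ring $R$ acts on $A_{\overline K}$, and $\Gamma_K$ acts on $R$ with image $G$. Any endomorphism of $A_{\overline K}$ commutes with a subgroup of finite index of $\Delta$. Such a subgroup is Zariski dense in $\mathbf S$ by Borel's density theorem, so the endomorphism lies in $D\otimes\Q_\ell$. Comparing dimensions gives $\End(A_{\overline K})\otimes\Q=D$. Hence $A$ is geometrically simple. Its integral homology is $\Lambda$, so $\End(A_{\overline K})=R$.

\emph{Step 3: removing ramification.} Let $h_0\in K[T]$ be the minimal polynomial of a generator of $L/K$. By weak approximation, choose a monic $h\in K[T]$ of the same degree which is close to $h_0$ at the finite places that ramify in $L$, and which is Eisenstein at one other finite place. Put $K'=K[T]/(h)$. The Eisenstein condition gives $K'\cap L=K$, so that $\Gal(LK'/K')=G$. By Krasner's lemma, $K'\otimes K_v\simeq L\otimes K_v$ at each ramified finite place $v$, so the places of $K'$ above $v$ split completely in $LK'$. Thus $LK'/K'$ is unramified at all finite places, and is locally cyclic. We replace $K$ by $K'$.
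\end{proof}

\subsubsection{Orders with prescribed units}
Let $E$ be a real abelian number field, and write $E_p=E\otimes\Q_p$ and $\cO_{E,p}=\cO_E\otimes\Z_p$. Leopoldt's conjecture holds for $E$ by a theorem of Brumer \cite{Bru67}. It says that the $p$-adic logarithm induces an isomorphism from $\cO_E^\times\otimes\Q_p$ onto the subspace of elements of trace zero in $E_p$.

\begin{lemma}\label{lem:orders}
Let $G\subseteq\Gal(E/\Q)$, and let $M$ be a $G$-lattice with $M\otimes\Q\simeq\cO_E^\times\otimes\Q$. There is a $G$-stable order $R\subseteq E$ with $\Shac(G,R^\times)\simeq\Shac(G,M)$.
\end{lemma}

\begin{proof}
Let $P$ be the set of primes dividing $2|G|$, and let $c$ be their product. The units congruent to $1$ modulo $c^2$ form a torsion-free subgroup of finite index in $\cO_E^\times$. We may identify $M$ with a $G$-stable subgroup of finite index in this group. For $p\in P$, let $M_p\subseteq E_p$ be the $\Z_p$-span of $\log M$. By Brumer's theorem $M_p\simeq M\otimes\Z_p$, and $\Z_p\oplus M_p$ is a lattice of full rank in $E_p$.

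Let $N$ be a power of $c$ and put $J_p=N(\Z_p\oplus M_p)$. For $N$ large,
$$J_p\subseteq p^2\cO_{E,p}\qquad\text{and}\qquad J_p\cdot J_p\subseteq p^2J_p\qquad(p\in P).$$
Then $R_p=\Z_p+J_p$ is a $G$-stable ring with unit group $\Z_p^\times(1+J_p)$. Moreover, the power series of $\log$ and $\exp$ give inverse bijections between $1+J_p$ and $J_p$. Define
$$R=\{x\in\cO_E: x\in R_p\text{ for all }p\in P\}.$$
Every unit of $R$ is congruent to $\pm1$ modulo $4\cO_E$. Hence $R^\times=\{\pm1\}\times R_1$, where $R_1$ is the $G$-lattice of units of $R$ congruent to $1$ modulo $4\cO_E$.

We claim that $\log R_1$ spans $NM_p$ over $\Z_p$, for each $p\in P$. If $u\in R_1$, then $\log u$ lies in $\Q_p+J_p=\Q_p\oplus NM_p$ and has trace zero, so it lies in $NM_p$. Conversely, if $u\in M$, then $u^N=\exp(N\log u)\in1+J_p$ for every $p\in P$, so $u^N\in R_1$. This proves the claim.

Comparing ranks, we get $R_1\otimes\Z_p\simeq NM_p\simeq M\otimes\Z_p$ as $G$-modules for every $p$ dividing $|G|$. The $p$-part of the group $\Shac$ of a lattice depends only on its $p$-adic completion, so $\Shac(G,R_1)\simeq\Shac(G,M)$. Finally $\Shac(G,\{\pm1\})=0$, since a homomorphism that is trivial on every cyclic subgroup is trivial.
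\end{proof}

\subsection{Counterexamples of even dimension}\label{sec:even}
\begin{proposition}\label{prop:even}
For every even $g$ there is a geometrically simple abelian variety $A$ of dimension $g$ over a number field such that $\Sha(A)$ contains a class which is not of type $\{\pm1\}$.
\end{proposition}

\begin{proof}
Let $D$ and $\cO$ be as in Section \ref{sec:introexample}. Write $d\mapsto\bar d$ for the standard involution of $D$ and $\trd$ for the reduced trace. For $g=2n$, put
$$V=D^n,\qquad\Lambda=\cO^n,\qquad\psi(x,y)=\sum_{l=1}^n\trd(i\,x_l\,\bar y_l).$$
The form $\psi$ is alternating and nondegenerate. It induces the involution $d^*=i\bar di^{-1}$, which is positive since $i^2=-1$.

The element $b=3i+j+k$ has reduced norm $3$ and satisfies $b^2=-3$. Define maps on $V$, coordinate by coordinate, by
$$f_1(x)=ix,\qquad f_2(x)=jxb^{-1}.$$
They preserve $\psi$, because $\bar\imath\, i\, i=i$, $\bar\jmath\, i\, j=3i$ and $b\bar b=3$. They preserve $\Lambda$, because $i\in\cO^\times$ and $j\cO=\cO b$ by \eqref{eq:twosided}. They anticommute and have square $-1$, so they generate a group $\Phi$ of order $8$. They normalise $D$ and act on it as conjugation by $i$ and by $j$. We have therefore a datum whose order is $\cO$ and whose group $G$ consists of the conjugations by $1,i,j,k$. Let $A/K$ be given by Proposition \ref{prop:realisation}.

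The ideal $\mathfrak p_2$ is $G$-stable. By \eqref{eq:threegenerators} and Proposition \ref{prop:ideals} (3), we have $[\mathfrak p_2]\in\Sha(A)$. An element $\alpha\in D^\times$ with $\sigma(\alpha)=\pm\alpha$ for all $\sigma\in G$ is a rational multiple of $1$, $i$, $j$ or $k$. Its reduced norm is then a square or $-3$ times a square, whereas a generator of $\mathfrak p_2$ has reduced norm $\pm2$. By Proposition \ref{prop:ideals} (2), the class $[\mathfrak p_2]$ is not of type $\{\pm1\}$.
\end{proof}

\subsection{Counterexamples with prescribed obstruction group}
\begin{proposition}\label{prop:anygroup}
Let $\mathcal T=\bigoplus_{l=1}^s\Z/n_l\Z$, with $s\geq1$, and let $g$ be a positive multiple of $s|\mathcal T|^2$. There is a geometrically simple abelian variety $A$ of dimension $g$ over a number field such that $D$ is a totally real field and $\Sha(A)\simeq\mathcal T$.
\end{proposition}

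\begin{proof}
We start with a well-known computation. Let $Q$ be a finite group and let $I_Q\subseteq\Z[Q]$ be the augmentation ideal. For every subgroup $C\subseteq Q$, the sequence $0\to I_Q\to\Z[Q]\to\Z\to0$ gives $H^1(C,I_Q)=\Z/|C|\Z$. Restriction from $Q$ to $C$ is the natural projection. Hence $\Shac(Q,I_Q)$ is cyclic of order $|Q|/\exp(Q)$.

Note also that if a finite group $G$ acts on a lattice $M$ through a quotient $Q$, then $\Shac(G,M)=\Shac(Q,M)$. Indeed, inflation is bijective here because a finite group has no nonzero homomorphism to $M$. Furthermore, an inflated class vanishes on a subgroup of $G$ if and only if it vanishes on the image of that subgroup in $Q$.

Now put $Q_l=(\Z/n_l\Z)^2$ and $G=\prod_lQ_l$. Let $E$ be a real abelian field with Galois group $G\times\Z/s\Z$, so that $[E:\Q]=s|\mathcal T|^2$. By Dirichlet's theorem,
$$\cO_E^\times\otimes\Q\simeq\Q[G]^{s-1}\oplus(I_G\otimes\Q)$$
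as $G$-modules. The right-hand side contains $\bigoplus_lI_{Q_l}\otimes\Q$. As $G$ is abelian, it acts on each irreducible $\Q[G]$-module through a cyclic quotient. We can thus find a lattice
$$M=I_{Q_1}\oplus\dots\oplus I_{Q_s}\oplus M'\qquad\text{with}\qquad M\otimes\Q\simeq\cO_E^\times\otimes\Q,$$
where $M'$ is a direct sum of lattices on each of which $G$ acts through a cyclic quotient. By the previous two paragraphs, $\Shac(G,M)\simeq\mathcal T$. Lemma \ref{lem:orders} gives a $G$-stable order $R\subseteq E$ with $\Shac(G,R^\times)\simeq\mathcal T$.

Write $g=n[E:\Q]$. Take $D=E$, $V=E^{2n}$ and $\Lambda=R^{2n}$. Let $\psi$ be the trace of the standard symplectic form, and let $\Phi=G$ act on the coordinates. This is a datum with order $R$ and group $G$. We conclude by Proposition \ref{prop:realisation} and Corollary \ref{cor:commutative}.
\end{proof}

This proves Theorem \ref{thm:size} (1), and it supplies the remaining case of the main theorem.

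\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
If $g$ is even, apply Proposition \ref{prop:even}. Otherwise $p^2$ divides $g$ for an odd prime $p$, and Proposition \ref{prop:anygroup} gives $A$ of dimension $g$ with $\Sha(A)\simeq\Z/p\Z$. Classes of type $\{\pm1\}$ are killed by $2$ in the group $H^1(\Gamma_K,R^\times)$. So a nonzero element of $\Sha(A)$ is not a quadratic twist of $A$.
\end{proof}

\subsection{Arbitrarily many twists in a fixed dimension}
We now prove Theorem \ref{thm:size} (2). Commutative orders cannot work here: for them, $|G|$ and the number of generators of $R^\times$ are at most $2g$, so $H^1(G,R^\times)$ is bounded in terms of $g$. Write $g=4qn$ with $q$ prime, and fix $r\geq1$. We will construct $A$ of dimension $g$ with $\#\Sha(A)\geq2^r$.

\subsubsection{The order}
Let $E/\Q$ be a totally real Galois extension whose group $G$ is dihedral of order $2q$. For $q=2$ this means a real biquadratic field. For odd $q$, take a real quadratic field $E_0$ with nontrivial automorphism $\iota$. By the Grunwald--Wang theorem there is a character $\chi$ of $\Gamma_{E_0}$ of order $q$ which is ramified at some split prime and unramified at its conjugate. We let $E$ be the field cut out by $\chi/\chi^\iota$.

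Let $D_0$ be the indefinite quaternion algebra over $\Q$ ramified at two chosen primes that split completely in $E$, and let $\cO_0$ be a maximal order in it. Then $D=D_0\otimes E$ is a totally indefinite division algebra. The group $G$ acts on $D$ and on $\cO=\cO_0\otimes\cO_E$ through the second factor.

Choose a set $P$ of $r$ primes $\ell\equiv1\pmod{4q}$ which split completely in $E$ and are unramified in $D_0$. Let $N$ be their product. For $\ell\in P$, a prime of $E$ above $\ell$ and a splitting of $\cO_0/\ell\cO_0$ give an identification
$$\cO/\ell\cO=\{f\colon G\to M_2(\F_\ell)\},\qquad(\sigma f)(\tau)=f(\tau\sigma).$$
The elements of $\cO_0$ map to constant functions.

Let $\omega\in\F_\ell^\times$ have order $q$. The matrices $\left(\begin{smallmatrix}\omega&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ generate a copy of $G$ in $\mathrm{PGL}_2(\F_\ell)$. Conjugation defines an action $\rho_\ell$ of $G$ on $M_2(\F_\ell)$ with two properties.
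\begin{enumerate}[(a)]
\item The matrices fixed by all of $G$ are the scalars.
\item Each $\sigma\in G$ fixes matrices of every nonzero determinant.
\end{enumerate}
Property (a) is immediate. For (b), a matrix representing $\sigma$ is semisimple, so it lies in a quadratic \'etale subalgebra of $M_2(\F_\ell)$. This subalgebra is fixed by $\sigma$, and its norm map to $\F_\ell$ is surjective.

For $u\in M_2(\F_\ell)$ put $f_u(\tau)=\rho_\ell(\tau)u$. Then $\sigma f_u=f_{\rho_\ell(\sigma)u}$, so the functions $f_u$ form a $G$-stable subring $\mathcal R_\ell$ of $\cO/\ell\cO$. Define the $G$-stable order
$$R=\{x\in\cO: x\bmod\ell\in\mathcal R_\ell\text{ for all }\ell\in P\}.$$
Choose $\mu\in D_0$ whose square is a negative rational number, and put
$$V=D^n,\qquad\Lambda=R^n,\qquad\psi(x,y)=\sum_{l=1}^n\Tr_{E/\Q}\trd(\mu\,x_l\,\bar y_l).$$
Together with $\Phi=G$ acting on the coordinates, this is a datum of dimension $4qn=g$ with order $R$ and group $G$. Let $A/K$ be given by Proposition \ref{prop:realisation}.

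\subsubsection{Local triviality}
For $\varepsilon=(\varepsilon_\ell)\in\prod_{\ell\in P}\F_\ell^\times$, let $a_\ell\in\cO/\ell\cO$ be the constant function with value $\mathrm{diag}(\varepsilon_\ell,1)$. Consider the $G$-stable right $R$-module
$$I_\varepsilon=\{x\in\cO: x\bmod\ell\in a_\ell\mathcal R_\ell\text{ for all }\ell\in P\}.$$
Let $\sigma\in G$. By (b), there is $u_\ell\in M_2(\F_\ell)$ which is fixed by $\rho_\ell(\sigma)$ and has determinant $\varepsilon_\ell^{-1}$. The family $(a_\ell f_{u_\ell})_{\ell\in P}$ is an element of reduced norm $1$ of
$$(\cO/N\cO)^\sigma=\cO^\sigma/N\cO^\sigma,\qquad\text{where }\cO^\sigma=\cO_0\otimes\cO_{E^\sigma}.$$
The quaternion algebra $D_0\otimes E^\sigma$ is indefinite, so its group of elements of norm $1$ satisfies strong approximation \cite[Chap.~28]{Voi21}. Our element therefore lifts to some $\alpha_\sigma\in\cO^\sigma$ of reduced norm $1$. This is a unit of $\cO$, and reducing modulo $N$ shows that $\alpha_\sigma R=I_\varepsilon$. So $I_\varepsilon$ is principal, and each $\sigma\in G$ fixes one of its generators. By Proposition \ref{prop:ideals} (3), we have $[I_\varepsilon]\in\Sha(A)$.

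\subsubsection{The classes are distinct}
Suppose that $[I_\varepsilon]=[I_{\varepsilon'}]$. By Proposition \ref{prop:ideals} (1), we have $I_\varepsilon=\beta I_{\varepsilon'}$ with $\beta\in D_0^\times$. Both ideals are generated by units of $\cO$, so $\beta\in\cO^\times\cap D_0=\cO_0^\times$. In particular $\beta$ has reduced norm $\pm1$.

Modulo $\ell\in P$ we get $\beta a'_\ell=a_\ell f_u$ for some $u$. The functions $\beta$, $a_\ell$ and $a_\ell'$ are constant, so $f_u$ is constant, and $u$ is a scalar by (a). Taking determinants shows that $\pm\varepsilon'_\ell/\varepsilon_\ell$ is a square. Since $\ell\equiv1\pmod4$, so is $\varepsilon'_\ell/\varepsilon_\ell$. The class $[I_\varepsilon]$ thus determines each $\varepsilon_\ell$ up to squares, and $\#\Sha(A)\geq2^r$. \qed

\section{Polarised abelian varieties and the Grunwald--Wang obstruction}
This section proves Theorem \ref{thm:polarised}. The automorphism group of a polarised abelian variety is finite, and the outcome depends on whether it can contain an element of order $8$.

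\subsection{Preliminaries}
\begin{lemma}\label{lem:finitegroups}
Let $A/K$ be geometrically simple of dimension $g$, where $g$ is odd or $g=2$. Every finite subgroup $H\subseteq D^\times$ containing $-1$ is cyclic, of order not divisible by $8$.
\end{lemma}

\begin{proof}
Suppose that $g$ is odd. Let $Z$ be the centre of $D$ and write $[D:Z]=m^2$. As $4\nmid\dim_\Q D$, the integer $m$ is odd and $Z$ has at most one quadratic subfield.

Let $h\in H$ have order $n>2$. Then $\varphi(n)$ divides $\dim_\Q D$, so $n$ is $4$, $q^a$ or $2q^a$ for a prime $q\equiv3\pmod4$. Accordingly $\Q(h)$ contains a quadratic field $Z_h$ isomorphic to $\Q(\sqrt{-1})$ or $\Q(\sqrt{-q})$. The degree $[ZZ_h:Z]$ is at most $2$ and divides $m$, so $Z_h\subseteq Z$. Thus $Z_h$ is independent of $h$, and there are two cases.

In the first case, all elements of $H$ have order dividing $4$ and lie in $Z$, and the claim is clear. In the second, there is an odd prime $q$ such that every element has order $q^a$ or $2q^a$ with $a\geq0$. As $-1$ is the only element of order $2$ in $D^\times$, we get $H=\{\pm1\}\times H_q$ for a $q$-group $H_q$. Every abelian subgroup of $H_q$ lies in a field and is cyclic. For odd $q$, a $q$-group with this property is cyclic.

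Suppose now that $g=2$. Then $D$ is $\Q$, a real quadratic field, a quartic CM field or an indefinite quaternion algebra over $\Q$ \cite{Shi63}. The field $\Q(\zeta_8)$ does not occur, since all its CM types are induced from quadratic subfields. This settles the commutative cases. In the quaternion case, an element of finite order other than $\pm1$ generates $\Q(\zeta_4)$ or $\Q(\zeta_6)$ and has reduced norm $1$. So $H$ embeds in $\mathrm{SL}_2(\R)$, and is cyclic of order at most $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polarised} (1)]
Extend $(A,\lambda)$ and $(B,\lambda')$ to polarised abelian schemes over $\cO_K[1/N]$ for some $N$. The scheme of isomorphisms between two polarised abelian schemes is finite and unramified over the base. After enlarging $N$, it is finite \'etale. By Hensel's lemma, its points over $K(v)$ lift to points over $K_v$.

Hence $(B,\lambda')$ is a twist of $(A,\lambda)$, given by a class in $H^1(\Gamma_K,H)$ with $H=\Aut(A_{\overline K},\lambda)$, and this class vanishes at a density one set of places. By Lemma \ref{lem:finitegroups}, $H$ is the product of its primary components, and each of these has a cyclic automorphism group. So $\Gamma_K$ acts on each component through a cyclic quotient. By Lemma \ref{lem:cyclic}, applied to each component, the class is zero.
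\end{proof}

\subsection{Counterexamples over \texorpdfstring{$\Q$}{Q}}
As in \cite[\S4]{ACF25}, we use the fact that $16$ is locally an eighth power. We need, for each even $g\geq4$, a polarised abelian variety $(A,\lambda)$ of dimension $g$ over $\Q$ with the following property:
\begin{itemize}
\item[$(*)$] for $n=8$ or $n=16$ there is a $\Gamma_\Q$-equivariant embedding $\mu_n\to\Aut(A_{\overline\Q},\lambda)$ which induces an isomorphism $\Z[\zeta_n]\simeq R$.
\end{itemize}
Such an $A$ is geometrically simple.

For $g=2t\geq6$ we use \cite[Theorem 1.5]{Mau26}. It shows that, for $t\geq3$ and for a set of density one of tuples $(a_1,\dots,a_t)\in\Q^t$, the curve
$$y^2=x\prod_{l=1}^t(x^4-a_l)$$
has a Jacobian with geometric endomorphism ring $\Z[\zeta_8]$. This curve has genus $2t$, and $\zeta\in\mu_8$ acts on it by $(x,y)\mapsto(\zeta^2x,\zeta y)$. So its Jacobian, with the canonical polarisation, satisfies $(*)$.

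For $g=4$ a fourfold with $D=\Q(\zeta_{16})$ also appears in \cite{Mau26}; here is a direct construction. The group $\mu_{16}$ acts on the curve $y^{16}=x(1-x)^2$ by scaling $y$. Let $A$ be the abelian subvariety of the Jacobian on which $\mu_{16}$ acts through faithful characters, with the restriction of the canonical polarisation. It is defined over $\Q$. By the description of the factors of Fermat Jacobians \cite{KR78}, it has dimension $4$ and complex multiplication by $\Z[\zeta_{16}]$, of type
$$\Big\{a\in(\Z/16\Z)^\times:\Big\langle\frac a{16}\Big\rangle+\Big\langle\frac{2a}{16}\Big\rangle+\Big\langle\frac{13a}{16}\Big\rangle=1\Big\}=\{1,3,5,9\},$$
where $\langle\cdot\rangle$ is the fractional part. The stabiliser of this set is contained in it. It contains none of $3,5,9$, because $3\cdot5=15$ and $9\cdot3=11$. So the type is primitive, and $(*)$ holds.

\begin{proof}[Proof of Theorem \ref{thm:polarised} (2)]
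Let $(A,\lambda)$ satisfy $(*)$, and let $(B,\lambda')$ be its twist by the character $\chi$ of $\Q(\sqrt2)$. Since $(\sqrt2)^8=16$, the image of $\chi$ in $H^1(\Gamma_\Q,\mu_8)=\Q^\times/(\Q^\times)^8$ is the class of $16$. This number is an eighth power in any field in which one of $2$, $-2$, $-1$ is a square, and in particular in $\Q_p$ for $p$ odd. Hence $(A,\lambda)$ and $(B,\lambda')$ are isomorphic over $\Q_p$ for all odd $p$, and so are their reductions at the odd primes of good reduction.

The element $\alpha=\zeta_8+\zeta_8^{-1}\in R$ satisfies $\sigma(\alpha)=\chi(\sigma)\alpha$ for all $\sigma\in\Gamma_\Q$. So the class of $B$ in $H^1(\Gamma_\Q,R^\times)$ is $[\alpha R]$. If it were trivial, then by Proposition \ref{prop:ideals} (1) the ideal $\alpha R$ would be generated by a rational number. This is impossible, because $\alpha^2=2$.
\end{proof}

\end{document}
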